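\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathscr L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\dB}{\,d^\dagger\hat B}
\newcommand{\nn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\diamond$\par\medskip}

\title{Stationary Solutions of SPDEs and Infinite Horizon BDSDEs:\\ the Optimal Dimension-Free Dissipativity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
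We study the possibly degenerate SPDE
$dv=[\LL v+f(x,v,\sigma^*\nabla v)]dt+g(x,v,\sigma^*\nabla v)dB$ on $\R^d$. Let $\kappa$ be the Lipschitz constant of $f$ in the gradient, and let $\gamma$ and $\sqrt\alpha<1$ be those of $g$ in the solution and in the gradient. For bounded data we prove that a minimal and a maximal pathwise stationary solution exist whenever $f$ is one-sided Lipschitz and dissipative at infinity with a rate $\mu>\kappa\gamma/\sqrt{1-\alpha}$. They correspond to the extremal solutions of an infinite horizon backward doubly stochastic differential equation. No growth condition is imposed on $f$. If $f$ is monotone with rate $\mu$, the stationary solution is unique and exponentially attracting. We then construct equations without a stationary solution for every positive $\mu<c_d\,\kappa\gamma/\sqrt{1-\alpha}$, where $c_d\ge\sqrt{2/\pi}$ and $c_d\to1$. So the threshold is the best one that does not depend on the dimension.
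\end{abstract}

\section{Introduction, Notation and Main Results}

An equation that is randomly forced at all times has, as a rule, no equilibrium. The role of an equilibrium is taken by a pathwise stationary solution. This is a random state $V$ such that $t\mapsto V(\theta_t\omega)$ solves the equation, where $\theta_t$ is the shift of the noise. It carries more information than an invariant measure, because it is a function of the noise. We ask how much dissipation guarantees such a solution for
\begin{equation}\label{spde}
dv=\big[\LL v+f(x,v,\sigma^*\nabla v)\big]dt+g(x,v,\sigma^*\nabla v)\,dB_t,\qquad x\in\R^d,
\end{equation}
where $\LL=\frac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ and $a=\sigma\sigma^*$. The answer involves the Lipschitz constant $\kappa$ of $f(x,y,z)$ in $z$, the Lipschitz constants $\gamma$ and $\sqrt\alpha$ of $g$ in $y$ and $z$, and the rate $\mu$ at which $f$ dissipates.

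Zhang and Zhao \cite{ZZ07} constructed stationary solutions of \eqref{spde} by solving the backward doubly stochastic differential equations (BDSDEs) of Pardoux and Peng \cite{PP} on an infinite horizon. In \cite{ZZ10} they removed the Lipschitz condition on $f$ in $y$. The theorem there requires that $f$ has linear growth and is monotone in $y$ with rate $\mu$, that $f$ and $g$ are Lipschitz in $x$, that $\alpha<\frac12$, and that for some $p>2$ and $K$,
\begin{equation}\label{old}
2\mu>pK+p\kappa^2+\tfrac{p(p-1)}2\gamma^2,\qquad K>pL+\tfrac{p(p-1)}2L^2 .
\end{equation}
Here $L$ is the Lipschitz constant of $b$ and $\sigma$. They later obtained stationary solutions for strictly monotone drifts of polynomial growth \cite{ZZ13}. On a finite horizon, monotone BDSDEs were studied in \cite{Am,MPP,ZZ15}, among others. Gao, Hu and Wen \cite{GHW} recently allowed general growth in $y$, under an integrability condition that ties this growth to $g(\cdot,0,0)$.

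In two special situations it is known that any $\mu>0$ suffices. One is the case $g=0$ with bounded data, due to Briand and Hu \cite{BH} and Royer \cite{Ro}. The other is the one-dimensional heat equation with space-time white noise and no gradient dependence, for which Shang, Zhai and Zhang \cite{SZZ} prove an $L^1$ contraction. For drifts that are dissipative only at infinity, Assing and Manthey \cite{AM} and Ashkarian and Tindel \cite{AT} construct invariant measures, again without gradient dependence. These three SPDE papers admit noises rougher than ours, and we do not recover their results for such noises.

To our knowledge, no sharp condition has been found when the drift depends on the gradient and the noise is multiplicative. We show that, for bounded data, \eqref{old} can be replaced by
\begin{equation}\label{new}
\mu>\mu_*:=\frac{\kappa\gamma}{\sqrt{1-\alpha}},\qquad \alpha<1,
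\end{equation}
and that no smaller threshold works in all dimensions. We also remove the growth condition on $f$ and all regularity in $x$. For existence we remove strict monotonicity as well, so $\mu$ only has to describe $f$ for large $|y|$.

\medskip
We now fix the notation. The noise $B=(\beta_j)_{j\ge1}$ is a sequence of independent two-sided Brownian motions on its canonical space, with the Wiener shift $\theta_t$. The function $g$ takes values in $\ell^2$, and $g\,dB=\sum_jg_j\,d\beta_j$. Put $\hat B_s=B_{-s}$ and write $d^\dagger$ for the backward It\^o integral. Let $W$ be an independent two-sided Brownian motion in $\R^d$. The completed $\sigma$-fields generated by increments are denoted by $\mathscr F^W_{t,s}$ and $\mathscr F^{\hat B}_{s,\infty}$.

The coefficients $b$ and $\sigma$ are $C^2$ with bounded first and second derivatives. We also assume that $\sum\partial_i\partial_ja_{ij}$ is bounded, which holds if $\sigma$ is bounded or affine. No ellipticity is assumed. Let
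\[
X^{t,x}_s=x+\int_t^sb(X^{t,x}_\tau)d\tau+\int_t^s\sigma(X^{t,x}_\tau)dW_\tau,
\]
with transition semigroup $P_s$. For $\varphi\in C^2_c$, the function $P_s\varphi$ is $C^{1,2}$, its spatial derivatives up to order two are bounded on bounded time intervals, and $\partial_sP_s\varphi=\LL P_s\varphi=P_s\LL\varphi$ \cite[Chapter 5]{Fr}.

Fix $q>d$ and $\delta>0$. Let $\nu=\rho^{-1}dx$ be the probability measure with $\rho$ proportional to $(1+|x|^2)^{q/2}$. Our reference measure is the probability measure
\[
m=\delta\int_0^\infty e^{-\delta s}\,\nu P_s\,ds .
\]

\begin{lem}\label{weight}
There is $L_0$ such that $m\ge\frac{\delta}{\delta+L_0}\nu$, $m\ll\nu$, and
\begin{equation}\label{equiv}
e^{-L_0s}m\le mP_s\le e^{\delta s}m\qquad(s\ge0).
\end{equation}
\end{lem}
\begin{pf}
Our assumptions give $|\LL^*\rho^{-1}|\le L_0\rho^{-1}$ for some $L_0$. Let $0\le\varphi\in C_c^\infty$. Integration by parts with a cut-off $\chi(x/R)$, $R\to\infty$, gives $\frac d{ds}\int P_s\varphi\,d\nu=\int P_s\varphi\,\LL^*\rho^{-1}dx$. Hence $e^{-L_0s}\nu\le\nu P_s\le e^{L_0s}\nu$. This gives every assertion except the upper bound in \eqref{equiv}, which follows from $mP_s=\delta e^{\delta s}\int_s^\infty e^{-\delta\tau}\nu P_\tau d\tau$.
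\end{pf}

The bound on $\nu P_s$ is the equivalence of norms principle of \cite{BL,BM}. The assumption on $\sum\partial_i\partial_ja_{ij}$ serves only to prove it, and can be dropped whenever the principle is available. The advantage of $m$ over $\nu$ is that $\delta$ can be as small as we like, whatever $b$ and $\sigma$ are.

A \emph{field} is a jointly measurable function $\Psi(s,x)$ of $s$, $x$ and $B$ such that $\Psi(s,\cdot)$ is $\mathscr B(\R^d)\otimes\mathscr F^{\hat B}_{s,\infty}$-measurable. We write $L^p_T$ for the space of $\mathscr B(\R^d)\otimes\mathscr F^{\hat B}_{T,\infty}$-measurable $\xi$ with $\|\xi\|_p^p=E\int|\xi|^pdm<\infty$.

Once an initial time $t$ is fixed, we write $X_s=X^{t,x}_s$, and $\EE$ denotes integration with respect to $m(dx)\otimes P$. A \emph{process} is jointly measurable, and its value at time $s$ is $\mathscr B(\R^d)\otimes(\mathscr F^W_{t,s}\vee\mathscr F^{\hat B}_{s,\infty})$-measurable. On $[t,T]$, let $\cS^p$ be the space of continuous processes with $\EE\sup_s|Y_s|^p<\infty$. Let $\cM^r$ be the space of processes with $\EE(\int_t^T|Z_s|^2ds)^{r/2}<\infty$. The BDSDE associated with \eqref{spde} is
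\begin{equation}\label{bdsde}
Y_s=Y_T+\int_s^Tf(X_\tau,Y_\tau,Z_\tau)d\tau-\int_s^Tg(X_\tau,Y_\tau,Z_\tau)\dB_\tau-\int_s^TZ_\tau dW_\tau .
\end{equation}

\begin{defi}
Let $p>1$. An $L^p$-solution of \eqref{bdsde} on $[t,T]$ is a pair $(Y,Z)\in\cS^p\times\cM^{p\wedge2}$ for which $\int_t^T|f(X,Y,Z)|d\tau<\infty$ and \eqref{bdsde} holds for $t\le s\le T$, a.s. An $L^p$-solution on $[t,\infty)$ is a pair that is an $L^p$-solution on $[t,T]$ for every $T>t$.
\end{defi}

Under the time reversal $u(t)=v(-t)$, the weak form of \eqref{spde} becomes
\begin{equation}\label{weak}
(u(t),\varphi)=(u(T),\varphi)+\int_t^T\big[(u,\LL^*\varphi)+(f(\cdot,u,z),\varphi)\big]ds-\int_t^T(g(\cdot,u,z),\varphi)\dB_s .
\end{equation}
Here $\varphi\in C_c^\infty(\R^d)$, $(\cdot,\cdot)$ is the Lebesgue pairing, and $z=\sigma^*\nabla u$ in the sense of distributions.

\begin{defi}\label{defsol}
A field $u$ is an $L^p$-solution of \eqref{weak} on an interval $I$ if $z=\sigma^*\nabla u$ is a field and, for each $[t,T]\subset I$:
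\begin{itemize}
\item[(i)] $u\in L^p(\Omega;C([t,T];L^p(m)))$, $f(\cdot,u,z)\in L^1(ds\,dm\,dP)$, and \eqref{weak} holds;
\item[(ii)] a version of $(u(s,X_s),z(s,X_s))$ is an $L^p$-solution of \eqref{bdsde} on $[t,T]$.
\end{itemize}
We then call $v(t)=u(-t)$ an $L^p$-solution of \eqref{spde}. A stationary solution is an $L^p(m)$-valued random variable $V$ such that $v(t,\omega)=V(\theta_t\omega)$ is an $L^p$-solution of \eqref{spde} on $\R$.
\end{defi}

A stationary solution in this sense is ``perfect'', since $v(t,\omega)=v(0,\theta_t\omega)$ holds for all $t$ at once. The stochastic integral in \eqref{weak} is well defined by (ii) and \eqref{transfer} below. In the settings of \cite{BM,ZZ10} the representation (ii) is automatic. Here it is part of the definition, and all uniqueness statements refer to this class.

For $p>1$ put
\[
\mu_p=\frac{(p-1)\gamma^2}2+\frac{\kappa^2}{2(p-1)(1-\alpha)},\qquad\text{so that}\qquad\inf_{p>1}\mu_p=\mu_* .
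\]
We use the following conditions.
\begin{description}
\item[(A.1)] $f$ and $g$ are Borel, $f$ is continuous in $y$, and for some $\kappa,\gamma\ge0$ and $0\le\alpha<1$,
\[
|f(x,y,z)-f(x,y,z')|\le\kappa|z-z'|,\quad |g(x,y,z)-g(x,y',z')|^2\le\gamma^2|y-y'|^2+\alpha|z-z'|^2 .
\]
\item[(A.2)] For some $\Lambda\in\R$, $(y-y')\big(f(x,y,z)-f(x,y',z)\big)\le\Lambda|y-y'|^2$.
\item[(A.3)] $f(\cdot,0,0)$ and $|g(\cdot,0,0)|$ are in $L^{p\vee2}(m)$, and $\sup_{|y|\le R}|f(\cdot,y,0)|\in L^1(m)$ for each $R$.
\item[(A.4)] $yf(x,y,0)\le\ell(x)|y|-\mu y^2$, where $\ell\in L^{p\vee2}(m)$ and $\lambda:=p(\mu-\mu_p)>\delta$.
\item[(A.5)] (A.2) holds with $\Lambda=-\mu$.
\end{description}
Under (A.5), the first inequality in (A.4) holds with $\ell=|f(\cdot,0,0)|$.

\begin{thm}\label{main}
Assume {\rm(A.1)--(A.4)}. Then \eqref{spde} has stationary solutions $\underline V\le\overline V$, and every stationary solution lies between them. For each $t$, the pairs associated with $\underline V$ and $\overline V$ by Definition \ref{defsol}(ii) are the minimal and the maximal $L^p$-solution of \eqref{bdsde} on $[t,\infty)$ subject to
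\begin{equation}\label{infty}
\liminf_{T\to\infty}e^{-\lambda T}\EE|Y_T|^p=0 .
\end{equation}
Both pairs satisfy
\begin{equation}\label{moment}
\EE\Big[\sup_{t+n\le s\le t+n+1}|Y_s|^p+\Big(\int_{t+n}^{t+n+1}|Z_s|^2ds\Big)^{(p\wedge2)/2}\Big]\le Ce^{\delta n},\qquad n\ge0 .
\end{equation}
\end{thm}

\begin{thm}\label{unique}
Assume {\rm(A.1)--(A.5)}. Then \eqref{spde} has exactly one stationary solution $V$, and \eqref{bdsde} has exactly one $L^p$-solution on $[t,\infty)$ satisfying \eqref{infty}. Every $L^p$-solution $v$ of \eqref{spde} on $[0,\infty)$ satisfies
\begin{equation}\label{attract}
\|v(t)-V\circ\theta_t\|_p^p\le e^{-(\lambda-\delta)t}\|v(0)-V\|_p^p .
\end{equation}
\end{thm}

If $\mu>\mu_*$, we may choose first $p$ and then $\delta$ so that $\lambda>\delta$. Bounded functions lie in every $L^p(m)$, so we obtain the following.

\begin{cor}\label{cor}
Assume {\rm(A.1)} and {\rm(A.2)}. Suppose that $g(\cdot,0,0)$ is bounded, that $f(x,y,0)$ is bounded for bounded $y$, and that $yf(x,y,0)\le C|y|-\mu y^2$ with $\mu>\mu_*$. Then the conclusions of Theorem \ref{main} hold for some $p>1$ and all small $\delta$. Under {\rm(A.5)}, so do those of Theorem \ref{unique}.
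\end{cor}

For instance, let $f=y-y^3+f_1(x,z)$, where $f_1$ is Lipschitz in $z$ and $f_1(\cdot,0)$ is bounded. Then $\mu$ can be taken arbitrarily large, so stationary solutions exist for all $\kappa$, $\gamma$ and $\alpha<1$. They need not be unique: if $f_1=0$ and $g=\sin\pi y$, the constants $0$ and $\pm1$ are stationary.

Our last theorem shows that \eqref{new} is optimal. For a standard Gaussian vector $\mathcal N_d$ in $\R^d$, let $c_d=E|\mathcal N_d|/\sqrt d$. Then $\sqrt{2/\pi}\le c_d<1$ and $c_d\to1$.

\begin{thm}\label{sharp}
Let $d\ge1$, $\kappa,\gamma>0$, $0\le\alpha<1$ and $0<\mu<c_d\mu_*$. Take $b=0$, $\sigma=I$ and
\[
f=\kappa|z|-\mu y+1,\qquad g=\big(\gamma y\,\nn(x),\sqrt\alpha\,z\big)\in\R^{2d}\times\R^d,\qquad \nn(x)=d^{-1/2}(\cos Nx_i,\sin Nx_i)_{i\le d}.
\]
These coefficients satisfy {\rm(A.5)} and all hypotheses of Corollary \ref{cor} except $\mu>\mu_*$. If $N$ is large, the solution with $v(0)=0$ is periodic in $x$ and its spatial mean grows exponentially a.s. Moreover, \eqref{spde} has no stationary solution, for any $p>1$, $q>d$ and $\delta>0$.
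\end{thm}

So for every positive $\mu<\mu_*$, existence fails in all large dimensions. In a fixed dimension we determine the threshold only up to the factor $c_d$. The range $c_d\mu_*\le\mu\le\mu_*$ is left open.

\begin{rmk}\rm
Theorems \ref{main} and \ref{unique} contain the existence and uniqueness results for stationary solutions in \cite{ZZ10}, including the case of unbounded $g(\cdot,0,0)$. Indeed, $p>2$ and $\alpha<\frac12$ give $p\mu_p\le p\kappa^2+\frac{p(p-1)}2\gamma^2$, so \eqref{old} implies $\lambda>pK$. Choose $\delta$ between $pL+\frac{p(p-1)}2L^2$ and $K$. The weight in \cite{ZZ10} has a finite $p$-th moment, and by It\^o's formula so does $m$. Hence (A.3) holds. Since $m\ge c\nu$, \eqref{moment} gives the exponentially weighted bounds of \cite{ZZ10}. Uniqueness in the spaces used there follows from \eqref{comp} below, whose proof works for any law of the starting point.
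\end{rmk}

\begin{rmk}\rm
For $\kappa\gamma>0$ the best exponent is $p=1+\kappa/(\gamma\sqrt{1-\alpha})$, which may be smaller than $2$. Such exponents cannot be avoided. The stationary solution of $dv=(1-\mu v)dt+\gamma v\,d\beta$ has infinite variance when $0<\mu<\gamma^2/2$.
\end{rmk}

Section \ref{s2} develops the finite horizon theory in $L^p$ for all $p>1$. Section \ref{s3} proves Theorems \ref{main} and \ref{unique}, and Section \ref{s4} proves Theorem \ref{sharp}.

\section{Finite Horizon BDSDEs and SPDEs in $L^p$}\label{s2}

\subsection{The main result of this section}

\begin{thm}\label{finite}
Assume {\rm(A.1)--(A.3)}. For each $T\in\R$ and $\xi\in L^p_T$, \eqref{weak} has a unique $L^p$-solution on $(-\infty,T]$ with $u(T)=\xi$.
\end{thm}

We first prove the estimates, then pass from processes to fields, and finally construct the solution.

\subsection{A priori estimates and comparison}

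The estimates adapt the $L^p$ computations for BSDEs in \cite{BDHPS}. The $\sigma$-fields $\mathscr F^W_{t,s}\vee\mathscr F^{\hat B}_{s,\infty}$ do not form a filtration, so we truncate the test functions rather than use stopping times.

Let $1<r\le2$. In this subsection $(Y,Z,G)\in\cS^r\times\cM^r\times\cM^r$, $F$ is a process with $\int_t^T|F|d\tau<\infty$ a.s., and
\begin{equation}\label{lin}
Y_s=Y_T+\int_s^TF_\tau d\tau-\int_s^TG_\tau\dB_\tau-\int_s^TZ_\tau dW_\tau .
\end{equation}
Everything below applies equally on subintervals of $[t,T]$. For square integrable data, the first lemma is in \cite{PP}.

\begin{lem}\label{ito}
For $\phi\in C^2(\R)$,
\begin{equation}\label{itof}
\phi(Y_s)=\phi(Y_T)+\int_s^T\Big[\phi'(Y)F+\tfrac12\phi''(Y)\big(|G|^2-|Z|^2\big)\Big]d\tau+J_s,
\end{equation}
where $J_s=-\int_s^T\phi'(Y)(G\dB+Z\,dW)$. If $|\phi'(y)|\le C(1+|y|^{r-1})$, then $\EE\sup_s|J_s|<\infty$ and $\EE J_s=0$.
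\end{lem}
\begin{pf}
Take a partition $(s_i)$ of $[s,T]$ and write $\Delta_i=Y_{s_i}-Y_{s_{i+1}}=a_i+b_i-c_i$. Here $a_i$, $b_i$, $c_i$ are the integrals of $F\,d\tau$, $-G\dB$, $Z\,dW$ over $[s_i,s_{i+1}]$. Taylor's formula and the identity $\Delta_i^2+2\Delta_ic_i=(a_i+b_i)^2-c_i^2$ give
\[
\phi(Y_{s_i})-\phi(Y_{s_{i+1}})=\phi'(Y_{s_{i+1}})(a_i+b_i)-\phi'(Y_{s_i})c_i+\tfrac12\phi''(Y_{s_i})\big[(a_i+b_i)^2-c_i^2\big]+o(a_i^2+b_i^2+c_i^2),
\]
uniformly in $i$ along each path. The process $Y$ is adapted to the forward filtration of $W$ enlarged by $x$ and all of $B$. It is also adapted to the backward filtration of $\hat B$ enlarged by $x$ and all of $W$. So the sums converge in probability to the terms of \eqref{itof}. The last assertion follows from the Burkholder--Davis--Gundy (BDG) and H\"older inequalities.
\end{pf}

Let $p>1$ and $r=p\wedge2$. We use nonnegative convex $C^2$ functions $\phi$ such that $|\phi'(y)|\le C_\phi(1+|y|^{r-1})$ and
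\begin{equation}\label{adm}
y\phi'\ge0,\qquad(\phi')^2\le A\phi\phi'',\qquad y^2\phi''\le A\phi,
\end{equation}
where $A$ depends only on $p$. It follows that $y\phi'\le A\phi$.

One such family is $(\varepsilon^2+y^2)^{r/2}$, $\varepsilon>0$. A second is given by $\phi_n=0$ on $(-\infty,0]$ and
\[
\phi_n''(y)=p(p-1)\min\{y^{p-2},\,ny,\,n\},\qquad y>0 .
\]
For $0<\vartheta\le1$ we have $\vartheta^{1\vee(p-2)}\phi_n''(y)\le\phi_n''(\vartheta y)\le\vartheta^{r-2}\phi_n''(y)$. Integration in $\vartheta$ shows that $\phi_n'$ and $\phi_n$ are comparable to $y\phi_n''$ and $y^2\phi_n''$, uniformly in $n$. This gives \eqref{adm}. On $(0,\infty)$, $\phi_n$ and its first two derivatives increase to $y^p$ and its derivatives.

\begin{lem}\label{apriori}
Suppose that $F=\Lambda Y+F^0+D$ and that, for some processes $h,k\ge0$,
\[
YD\le0,\qquad|F^0|\le h+\kappa|Z|,\qquad|G|\le k+(\gamma^2Y^2+\alpha|Z|^2)^{1/2}.
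\]
Then
\begin{equation}\label{est1}
\EE\Big[\sup_s|Y_s|^p+\Big(\int_t^T\!|Z|^2\Big)^{r/2}+\int_t^T\!|Y|^{r-1}|D|1_{\{|Y|\ge1\}}\Big]\le C\,\EE\Big[1+|Y_T|^p+\int_t^T\!(h^{p\vee2}+k^{p\vee2})\Big].
\end{equation}
If $p=2$, or if $p<2$ and $h=k=0$, then also
\begin{equation}\label{est2}
\EE\Big[\sup_s|Y_s|^p+\Big(\int_t^T|Z|^2\Big)^{p/2}\Big]\le C\,\EE\Big[|Y_T|^p+\int_t^T(h^2+k^2)\Big].
\end{equation}
The constant $C$ depends only on $p,\kappa,\gamma,\alpha,\Lambda$ and a bound for $T-t$.
\end{lem}
\begin{pf}
We may assume that the right-hand sides are finite. Let $\phi$ be as above, and let $\Theta\ge0$ be a process with $|\phi'(Y)|h+\phi''(Y)k^2\le C\phi(Y)+\Theta$. By \eqref{adm} and Young's inequality,
\[
|G|^2\le\tfrac{1+\alpha}2|Z|^2+C(Y^2+k^2),\qquad\kappa|\phi'(Y)||Z|\le\tfrac{1-\alpha}8\phi''(Y)|Z|^2+C\phi(Y).
\]
Hence \eqref{itof} gives
\[
\phi(Y_s)+\int_s^T\Big[\tfrac{1-\alpha}8\phi''(Y)|Z|^2+|\phi'(Y)D|\Big]d\tau\le\phi(Y_T)+C\int_s^T(\phi(Y)+\Theta)d\tau+J_s .
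\]
We take expectations and apply Gronwall's lemma. Then we take the supremum in $s$. By BDG and \eqref{adm},
\[
\EE\sup_s|J_s|\le\tfrac12\EE\sup_s\phi(Y_s)+C\,\EE\int_t^T\big(\phi''(Y)|Z|^2+\phi(Y)+\Theta\big)d\tau .
\]
Since $\EE\sup_s\phi(Y_s)<\infty$, we arrive at
\begin{equation}\label{gen}
\EE\Big[\sup_s\phi(Y_s)+\int_t^T\big(\phi''(Y)|Z|^2+|\phi'(Y)D|\big)d\tau\Big]\le C\,\EE\Big[\phi(Y_T)+\int_t^T\Theta\,d\tau\Big].
\end{equation}

For $\phi=(\varepsilon^2+y^2)^{r/2}$ we have $\phi''\ge r(r-1)(\varepsilon^2+y^2)^{r/2-1}$. Young's inequality therefore gives $(\int|Z|^2)^{r/2}\le C\sup\phi(Y)+C\int\phi''(Y)|Z|^2$. With $\varepsilon=1$ we may take $\Theta=C(h^2+k^2)$. This proves \eqref{est1} for $p\le2$, and bounds its last two terms for $p>2$. Letting $\varepsilon\to0$ proves \eqref{est2}, with $\Theta=0$ if $p<2$ and $\Theta=C(h^2+k^2)$ if $p=2$.

For $p>2$ use $\phi_n(y)$ and $\phi_n(-y)$. We may take $\Theta=C(h^p+k^p)$, as one sees by comparing each of $h$ and $k$ with $|Y|$. Monotone convergence in \eqref{gen} then bounds $\EE\sup|Y|^p$.
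\end{pf}

The next result is a quantitative form of the comparison theorem for BDSDEs \cite{SGL}. It is where $\mu_p$ comes from.

\begin{prop}\label{comparison}
Let $(Y^i,Z^i)$, $i=1,2$, be $L^p$-solutions of \eqref{bdsde} on $[t,T]$ with generators $f^1\le f^2$ and the same $g$. Suppose that $g$ and one of the two generators satisfy {\rm(A.1)} and {\rm(A.2)}. Then, with the constants of that generator,
\begin{equation}\label{comp}
\EE\big[(Y^1_s-Y^2_s)_+^p\big]\le e^{p(\Lambda+\mu_p)(T-s)}\,\EE\big[(Y^1_T-Y^2_T)_+^p\big].
\end{equation}
Consequently, the corresponding $L^p$-solutions of \eqref{weak} satisfy
\begin{equation}\label{compu}
\|(u^1(t)-u^2(t))_+\|_p^p\le e^{(p(\Lambda+\mu_p)+\delta)(T-t)}\|(u^1(T)-u^2(T))_+\|_p^p .
\end{equation}
\end{prop}
\begin{pf}
The difference $(Y,Z)$ satisfies \eqref{lin} with $|G|^2\le\gamma^2Y^2+\alpha|Z|^2$. For either value of $i$ we have $F\le f^i(X,Y^1,Z^1)-f^i(X,Y^2,Z^2)$. So $F\le\Lambda Y+\kappa|Z|$ on $\{Y>0\}$.

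Apply \eqref{itof} to $\phi_n$ and maximise the integrand over $|Z|$. The integrand is then at most $Q_n(Y)$, where $Q_n(y)=0$ for $y\le0$ and
\[
Q_n(y)=\Lambda y\phi_n'+\frac{\gamma^2}2y^2\phi_n''+\frac{\kappa^2(\phi_n')^2}{2(1-\alpha)\phi_n''},\qquad y>0 .
\]
By \eqref{adm}, $|Q_n(y)|\le Cy_+^p$. Also $Q_n(y)\to cy_+^p$, where $c=p(\Lambda+\mu_p)$. By dominated convergence, the continuous function $\psi(s)=\EE(Y_s)_+^p$ satisfies $\psi(s)\le\psi(s')+c\int_s^{s'}\psi$ for all $s<s'$. Thus $e^{cs}\psi(s)$ is nondecreasing, which is \eqref{comp}.

To obtain \eqref{compu}, take $s=t$. Since $u^i(T)$ is independent of $W$, the upper bound in \eqref{equiv} applies to the right-hand side.
\end{pf}

\subsection{From processes to fields}

Fix $t_0<T$ and $1<r\le2$. We call a pair of fields $(u,z)$ a \emph{linear solution of order $r$ with data $(F,G)$} on $[t_0,T]$ if the following hold:
\begin{itemize}
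\item $F$ and $G$ are fields, and $F\in L^1(ds\,dm\,dP)$;
\item $u$ has continuous paths in $L^r(m)$, $z=\sigma^*\nabla u$, and \eqref{weak} holds with $F,G$ in place of $f,g$;
\item for each $t\in[t_0,T]$, the compositions of $u,z,F,G$ with $X^{t,\cdot}$ have versions satisfying \eqref{lin}, with $(Y,Z,G)\in\cS^r\times\cM^r\times\cM^r$.
\end{itemize}

\begin{lem}\label{closure}
{\rm(i)} Let $(u^n,z^n)$ be linear solutions of order $r$ with data $(F^n,G^n)$. Suppose that $F^n$ converges in $L^1(ds\,dm\,dP)$ and that, for each $t$, the sequence $(Y^n,Z^n,G^n)$ is Cauchy in $\cS^r\times\cM^r\times\cM^r$. Then the fields converge to a linear solution of order $r$ with the limiting data.

{\rm(ii)} If a linear solution of order $r$ has $Y\in\cS^p$ for $t=t_0$ and some $p\ge r$, then $u\in L^p(\Omega;C([t_0,T];L^p(m)))$.
\end{lem}
\begin{pf}
Take $t=t_0$, and let $\tilde\EE$ denote integration over $x$ and $W$ only. By \eqref{equiv}, $\int\Psi(s)dm\le C\,\tilde\EE\,\Psi(s,X_s)$ for every field $\Psi\ge0$. We use this at rational times for $u$, and together with Minkowski's inequality in $L^{2/r}(ds)$ for $z$. This gives
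\begin{equation}\label{transfer}
E\sup_s\|u(s)\|^r_{L^r(m)}\le C\,\EE\sup_s|Y_s|^r,\qquad E\Big(\int_{t_0}^T\|z(s)\|^2_{L^r(m)}ds\Big)^{r/2}\le C\,\EE\Big(\int_{t_0}^T|Z|^2ds\Big)^{r/2}.
\end{equation}
The second bound holds for $G$ as well. Hence $u^n$, $z^n$ and $G^n$ converge in the norms on the left.

Since $m\ge c\nu$, we can pass to the limit in $z^n=\sigma^*\nabla u^n$ and, in probability, in each term of \eqref{weak}. For each $t$, the upper bound in \eqref{equiv} identifies the limits of the processes with the compositions of the limiting fields. Each term of \eqref{lin} converges in probability. This proves (i).

For (ii), put $Y^*=\sup_s|Y_s|$. Almost surely,
\[
\sup_s\int(|u(s)|-R)_+^p\,dm\le C\,\tilde\EE(Y^*-R)_+^p\qquad(R=0,1,2,\dots).
\]
This holds first for rational $s$, and then for all $s$ by Fatou's lemma. The case $R=0$ gives the moment bound. Letting $R\to\infty$ shows that the functions $|u(s)|^p$ are uniformly integrable. So continuity in $L^r(m)$ improves to continuity in $L^p(m)$.
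\end{pf}

\subsection{Existence and uniqueness}

Step 1 below is the linear theory of Bally and Matoussi \cite{BM}, which we recall because our measure is different. The combination of Yosida approximation and contraction in Steps 2 and 3 is also used in \cite{GHW}. We avoid their integrability condition by an $L^1$ argument of the type introduced by Brezis and Strauss \cite{BS}.

\medskip
\begin{pf}[Proof of Theorem \ref{finite}]
\underline{Uniqueness}. This follows from \eqref{compu}. It therefore suffices to construct a solution on each interval $[t_0,T]$.

\underline{Existence}. In Steps 1--3 we assume $\xi\in L^2_T$.

{\em Step 1: the linear equation.} Let $F,G$ be fields in $L^2(ds\,dm\,dP)$. We show that there is a linear solution of order $2$ with these data and $u(T)=\xi$.

Suppose first that the data are simple. This means that $\xi$ is a finite sum of terms $\eta\varphi(x)$, that $F$ and the $G_j$ are finite sums of terms $\eta1_{(s_1,s_2]}(s)\varphi(x)$, and that only finitely many $G_j$ are nonzero. Here $\varphi\in C_c^\infty$, and $\eta$ is bounded and measurable with respect to $\mathscr F^{\hat B}_{T,\infty}$ or $\mathscr F^{\hat B}_{s_2,\infty}$ respectively. Put
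\[
u(s)=P_{T-s}\xi+\int_s^TP_{\tau-s}F(\tau)d\tau-\int_s^TP_{\tau-s}G(\tau)\dB_\tau .
\]
Integration by parts in $\tau$ shows that each path of $u$ is bounded, continuous, and $C^2$ in $x$. Kolmogorov's equation and Fubini's theorem give \eqref{weak}. It\^o's formula gives
\[
P_{\tau-s}\varphi(X_s)=\varphi(X_\tau)-\int_s^\tau(\sigma^*\nabla P_{\tau-s'}\varphi)(X_{s'})dW_{s'},
\]
and the last integral has second moment at most $\sup\varphi^2$. Take $\tau=T$ for the terminal term. For the other terms, integrate in $\tau$ against $\eta\,d\tau$ or $\eta\,d\hat\beta_j$ and apply the stochastic Fubini theorem. The result is \eqref{lin}, with $(Y,Z)\in\cS^2\times\cM^2$.

Simple data are dense, so the general case follows from \eqref{est2} and Lemma \ref{closure}(i). Uniqueness follows from \eqref{est2}.

We record one estimate for later use. Let $(Y,Z)$ be the difference of two linear solutions of order $2$ with the same terminal value, taken with $t=t_0$. Suppose that, for some processes $Y'$ and $Z'$,
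\begin{equation}\label{hyp}
YF\le C_1|Y|(|Y'|+|Z'|),\qquad|G|^2\le\gamma^2|Y'|^2+\alpha|Z'|^2 .
\end{equation}
Then $2YF\le C_2Y^2+|Y'|^2+\frac{1-\alpha}2|Z'|^2$. Put $A_0=2(1+\gamma^2)/(1+\alpha)$ and $K=C_2+A_0$. Lemma \ref{ito} with $\phi=y^2$ gives
\begin{equation}\label{contr}
\EE\int_{t_0}^Te^{Ks}(A_0Y^2+|Z|^2)ds\le\frac{1+\alpha}2\,\EE\int_{t_0}^Te^{Ks}(A_0|Y'|^2+|Z'|^2)ds .
\end{equation}
By \eqref{equiv}, the expression on the left defines an equivalent norm on pairs of fields in $L^2(ds\,dm\,dP)$.

{\em Step 2: a monotone term.} Let $F_0,G_0$ be square integrable fields. Let $H(s,x,y)$ be a field for each $y$, continuous and nonincreasing in $y$, with $H(s,x,0)=0$. Assume that $\sup_{|y|\le R}|H|\in L^1(ds\,dm\,dP)$ for each $R$. We claim that there is a unique linear solution of order $2$ with $u(T)=\xi$ and data $(F_0+H(u),G_0)$.

Uniqueness follows from \eqref{est2}. If $H$ is uniformly Lipschitz in $y$, existence follows from Step 1 and \eqref{contr} by the contraction principle.

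In general, let $H_n=H\circ(I-H/n)^{-1}$ be the Yosida approximations. They are Lipschitz and nonincreasing, they have the same sign as $H$, and $|H_n|\uparrow|H|$ locally uniformly in $y$. Let $u^n$ be the corresponding solutions. By \eqref{est1} with $p=2$, the pairs $(Y^n,Z^n)$ are bounded in $\cS^2\times\cM^2$ and
\begin{equation}\label{tail}
\EE\int_t^T|H_n(Y^n)|1_{\{|Y^n|>R\}}ds\le C/R,\qquad R\ge1 .
\end{equation}
Together with the local bound on $H$, this shows that $H_n(u^n)$ is uniformly integrable.

For $n'>n$, the difference $(\bar Y,\bar Z)=(Y^{n'}-Y^n,Z^{n'}-Z^n)$ satisfies \eqref{lin} with $G=0$, $\bar Y_T=0$ and drift $\bar F=H_{n'}(Y^{n'})-H_n(Y^n)$. Since $H_n$ is nonincreasing,
\[
\operatorname{sgn}(\bar Y)\bar F\le|H_{n'}(Y^{n'})-H_n(Y^{n'})|\le|H_{n'}(Y^{n'})| .
\]
Apply Lemma \ref{ito} to $(\varepsilon^2+y^2)^{1/2}$ and let $\varepsilon\to0$. With \eqref{tail} we obtain
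\[
\EE|\bar Y_s|\le\EE\int_t^T\sup_{|y|\le R}|H-H_n|(\tau,X_\tau,y)\,d\tau+C/R .
\]
The first term tends to $0$ by dominated convergence. So $u^n$ converges to some $u$ in $L^1(ds\,dm\,dP)$. Then $H_n(u^n)\to H(u)$ in measure, and hence in $L^1$.

It follows that $\EE\int_t^T|\bar F|\to0$ for each $t$. The martingale $\int_t^s\bar Z\,dW$ has terminal value $\int_t^T\bar F-\bar Y_t$, which tends to $0$ in $L^1$. By Doob's inequality its supremum tends to $0$ in probability. Therefore so do $\int_t^T|\bar Z|^2$ and $\sup_s|\bar Y_s|$. The $L^2$ bounds now show that $(Y^n,Z^n)$ is Cauchy in $\cS^{3/2}\times\cM^{3/2}$. Lemma \ref{closure}(i) gives a linear solution of order $3/2$. It has order $2$ by Fatou's lemma and Lemma \ref{closure}(ii).

{\em Step 3: the case $p\ge2$.} Given square integrable fields $(u',z')$, apply Step 2 with
\[
H=f(x,y,z')-f(x,0,z')-\Lambda y,\qquad F_0=f(x,0,z')+\Lambda u',\qquad G_0=g(x,u',z').
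\]
Conditions (A.1)--(A.3) ensure that Step 2 applies. The differences of two inputs and of their outputs satisfy \eqref{hyp}. By \eqref{contr}, the map $(u',z')\mapsto(u,z)$ is a contraction, and its fixed point is an $L^2$-solution.

Lemma \ref{apriori} applies to this solution with
\begin{equation}\label{choice}
F^0=f(X,0,Z),\quad D=f(X,Y,Z)-F^0-\Lambda Y,\quad h=|f(X,0,0)|,\quad k=|g(X,0,0)| .
\end{equation}
If $p>2$, \eqref{est1} gives $Y\in\cS^p$, and Lemma \ref{closure}(ii) completes the proof in this case.

{\em Step 4: the case $p<2$.} Let $u^n$ be the $L^2$-solution with terminal value $(\xi\wedge n)\vee(-n)$. Differences of these solutions satisfy the hypotheses of Lemma \ref{apriori} with $h=k=0$. By \eqref{est2}, $(Y^n,Z^n)$ is Cauchy in $\cS^p\times\cM^p$. By (A.1), $g(X,Y^n,Z^n)$ is Cauchy in $\cM^p$.

With the choice \eqref{choice}, \eqref{est1} gives $\EE\int|D^n|1_{\{|Y^n|>R\}}\le CR^{1-p}$. On $\{|Y^n|\le R\}$ we have
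\[
|D^n|\le2\sup_{|y|\le R}|f(X,y,0)|+2\kappa|Z^n|+|\Lambda|R .
\]
So $f(\cdot,u^n,z^n)$ is uniformly integrable. It converges in measure because $f$ is continuous in $(y,z)$, and hence it converges in $L^1$. Lemma \ref{closure} shows that the limit of $u^n$ is the required $L^p$-solution.
\end{pf}

\section{Infinite Horizon BDSDEs and Stationary Solutions}\label{s3}

Let $\Pi_{t,T}\xi=u(t)$, where $u$ is the solution in Theorem \ref{finite}. By \eqref{compu}, the map $\Pi_{t,T}:L^p_T\to L^p_t$ is Lipschitz and order preserving. Uniqueness, and the invariance of $P$ under the joint shift of $B$ and $W$, give
\begin{equation}\label{flow}
\Pi_{t,T}=\Pi_{t,s}\Pi_{s,T},\qquad(\Pi_{t,T}\xi)\circ\theta_h=\Pi_{t-h,T-h}(\xi\circ\theta_h).
\end{equation}
These are identities in $L^p$ for fixed times. We do not need \eqref{spde} to generate a cocycle.

\subsection{Perfection}

The next lemma uses a standard averaging argument.

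\begin{lem}\label{perfect}
Suppose that $u(t)\in L^p_t$, $t\in\R$, satisfy $u(t)=\Pi_{t,T}u(T)$ and $u(t-h)=u(t)\circ\theta_h$ a.s., for all $t\le T$ and all $h$. Then $u(0)$ has a version that is a stationary solution. For each $t$, the associated solution of \eqref{bdsde} on $[t,\infty)$ satisfies \eqref{infty} and \eqref{moment}, provided $\lambda>\delta$.
\end{lem}
\begin{pf}
The solutions with terminal values $u(T)$ are consistent. So $u$ has a version that is an $L^p$-solution on $\R$. Put $v(t)=u(-t)$, and let $V_0$ be a Borel version of $v(0)$. By Fubini's theorem, almost every $\omega$ has the property that $v(s,\omega)=V_0(\theta_s\omega)$ for almost every $s$. Define
\[
V(\omega)=\lim_{n\to\infty}n\int_0^{1/n}V_0(\theta_{-s}\omega)ds
\]
whenever the Bochner integrals and their limit exist in $L^p(m)$, and $V(\omega)=0$ otherwise. If $\omega$ has the above property and $v(\cdot,\omega)$ is continuous, then $V(\theta_t\omega)=v(t,\omega)$ for every $t$. So $V$ is a stationary solution.

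By \eqref{equiv}, $\EE|Y_T|^p\le e^{\delta(T-t)}\|V\|_p^p$, which gives \eqref{infty}. To obtain \eqref{moment}, apply \eqref{est1} on $[t+n,t+n+1]$ with the choice \eqref{choice}, and use \eqref{equiv} again.
\end{pf}

\subsection{Proof of Theorem \ref{unique}}

\begin{pf}
\underline{Existence}. Let $0\le h\le1$. By \eqref{compu} with $\Lambda=-\mu$, and by \eqref{flow},
\[
\|\Pi_{t,T+h}0-\Pi_{t,T}0\|_p^p\le e^{-(\lambda-\delta)(T-t)}\|\Pi_{T,T+h}0\|_p^p=e^{-(\lambda-\delta)(T-t)}\|\Pi_{-h,0}0\|_p^p .
\]
The last norm is bounded uniformly in $h$. Hence $u(t)=\lim_{T\to\infty}\Pi_{t,T}0$ exists in $L^p_t$. By \eqref{flow} it satisfies the hypotheses of Lemma \ref{perfect}. This gives $V$ and a solution of the infinite horizon BDSDE.

\underline{Uniqueness}. Apply \eqref{compu} in both directions and reverse time to get \eqref{attract}. If $v$ is stationary, the left side of \eqref{attract} does not depend on $t$, so $v(0)=V$.

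Now take two solutions of \eqref{bdsde} on $[t,\infty)$, namely the one just constructed and any other satisfying \eqref{infty}. Apply \eqref{comp} in both directions, and let $T\to\infty$ along a sequence realising \eqref{infty} for the second solution. The $Y$ components coincide. By \eqref{est2} with exponent $p\wedge2$, so do the $Z$ components.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

We use a monotone pull-back from a stationary supersolution. Arnold and Chueshov \cite{AC} developed this method for order preserving random dynamical systems. Here \eqref{flow} takes the place of the cocycle.

\medskip
\begin{pf}
Define
\[
f^\sharp(x,y,z)=\sup_{y'\ge y}\big[f(x,y',z)+\mu y'\big]-\mu y,\qquad f^\flat(x,y,z)=\inf_{y'\le y}\big[f(x,y',z)+\mu y'\big]-\mu y .
\]
By (A.4), the bracket is at most $\ell+\kappa|z|$ for $y'\ge0$, and at least $-\ell-\kappa|z|$ for $y'\le0$. So $f^\sharp$ and $f^\flat$ are finite, and $f^\flat\le f\le f^\sharp$. They are Borel, continuous in $y$, and $\kappa$-Lipschitz in $z$. The functions $f^\sharp+\mu y$ and $f^\flat+\mu y$ are nonincreasing in $y$. The same bounds on the bracket give (A.3). Thus both generators satisfy (A.1)--(A.5).

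Theorem \ref{unique} provides their stationary solutions, which we write in reversed time as $u^\sharp$ and $u^\flat$. Letting $T\to\infty$ in \eqref{compu} gives $u^\flat\le u^\sharp$. Further applications of \eqref{compu} give
\[
u^\flat(t)\le\Pi_{t,T}u^\flat(T)\le\Pi_{t,T}u^\sharp(T)\le u^\sharp(t).
\]
By \eqref{flow} and order preservation, $\Pi_{t,T}u^\sharp(T)$ is nonincreasing in $T$ and $\Pi_{t,T}u^\flat(T)$ is nondecreasing in $T$. By dominated convergence they converge in $L^p_t$ as $T\to\infty$. Call the limits $\overline u(t)$ and $\underline u(t)$. By \eqref{flow} and the continuity of $\Pi_{t,T}$, both limits satisfy the hypotheses of Lemma \ref{perfect}. This gives $\underline V\le\overline V$, together with \eqref{infty} and \eqref{moment}.

Let $(Y,Z)$ be any $L^p$-solution of \eqref{bdsde} on $[t,\infty)$ satisfying \eqref{infty}. Apply \eqref{comp} with the constants of $f^\sharp$, and let $T\to\infty$ along a suitable sequence. We get $Y_s\le u^\sharp(s,X_s)$ for every $s$. Next apply \eqref{comp} on $[t,T]$ with $f^1=f^2=f$. This gives
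\[
Y_s\le\big(\Pi_{s,T}u^\sharp(T)\big)(X_s).
\]
Letting $T\to\infty$, we obtain $Y_s\le\overline u(s,X_s)$. In the same way $Y_s\ge\underline u(s,X_s)$.

Finally, every stationary solution $V$ yields such a pair, by Lemma \ref{perfect}. Taking $s=t=0$ gives $\underline V\le V\le\overline V$.
\end{pf}

\section{Optimality of the Threshold}\label{s4}

Let $B^1$ consist of the first $2d$ components of $B$, and let $B^2$ consist of the next $d$. We consider
\begin{equation}\label{ex}
dv=\big[\tfrac12\Delta v+\kappa|\nabla v|-\mu v+\iota\big]dt+\gamma v\,\nn\cdot dB^1+\sqrt\alpha\,\nabla v\cdot dB^2,\qquad\iota\in\{0,1\}.
\end{equation}
Theorem \ref{sharp} concerns $\iota=1$. Note that $|\nn|=1$, so (A.1) holds with the given constants.

The mechanism is as follows. The oscillating noise hardly moves the spatial mean of $v$. However, it sustains a gradient of size about $\gamma/\sqrt{1-\alpha}$ times that mean, and the term $\kappa|\nabla v|$ turns this gradient into growth.

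Let $\mathbb T$ be the torus of side $2\pi/N$. We write $\av{\cdot}$ for the average over $\mathbb T$ and $\|\cdot\|$ for the corresponding $L^2$ norm. Poincar\'e's inequality reads $\|\zeta\|\le N^{-1}\|\nabla\zeta\|$ when $\av\zeta=0$.

Let $v\ge0$ be a periodic $L^2$-solution on $[t_0,\infty)$. Its paths are in $C(L^2(\mathbb T))\cap L^2_{\rm loc}(H^1(\mathbb T))$. Put $M=\av v$. Then $\av{v\nn}=M\ba$ with $|\ba|\le1$, and
\begin{equation}\label{mass}
dM=\big(\kappa\av{|\nabla v|}+\iota-\mu M\big)dt+\gamma M\,\ba\cdot dB^1 .
\end{equation}
By variation of constants, $M(t)>0$ for all $t>t_0$ if either $M(t_0)>0$ or $\iota=1$.

\subsection{A lower bound for the growth rate}

\begin{prop}\label{growth}
Let $\iota=0$, and let $v\ge0$ be a periodic $L^2$-solution on $[t_0,\infty)$ with $M(t_0)>0$ a.s. There are $C$ and $N_0$, depending only on $d,\kappa,\gamma,\alpha$, such that for $N\ge N_0$,
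\[
\liminf_{t\to\infty}\frac1t\log M(t)\ge c_d\mu_*-\mu-\frac CN\qquad\text{a.s.}
\]
\end{prop}
\begin{pf}
We may take $t_0=0$ and $N\ge1$.

{\em Step 1: the normalised solution.} Put $w=v/M$, so that $\av w=1$ and $\ba=\av{w\nn}$. By \eqref{mass} and It\^o's formula,
\begin{align}
d\log M&=\big(\kappa\av{|\nabla w|}-\mu-\tfrac12\gamma^2|\ba|^2\big)dt+\gamma\,\ba\cdot dB^1,\label{logM}\\
dw&=\big[\tfrac12\Delta w+\kappa|\nabla w|-\kappa\av{|\nabla w|}w-\gamma^2w(\nn-\ba)\cdot\ba\big]dt\nonumber\\
&\qquad+\gamma w(\nn-\ba)\cdot dB^1+\sqrt\alpha\,\nabla w\cdot dB^2 .\nonumber
\end{align}
Since $\av\nn=0$, we have
\begin{equation}\label{abound}
|\ba|\le1\wedge\|w-1\|,\qquad|\ba|\,\|w\|\le2\|w-1\| .
\end{equation}

{\em Step 2: a Gaussian approximation.} There are orthogonal matrices $O(h)$ with $\nn(x+h)=O(h)\nn(x)$. Let
\[
dU=-\tfrac12(1-\alpha)N^2U\,dt+\gamma\,O(\sqrt\alpha B^2_t)\,dB^1,\quad U_0=0,\qquad\psi(t,x)=U_t\cdot\nn(x+\sqrt\alpha B^2_t).
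\]
Since $\Delta\nn=-N^2\nn$, It\^o's formula gives
\[
d\psi=\tfrac12\Delta\psi\,dt+\gamma\,\nn\cdot dB^1+\sqrt\alpha\,\nabla\psi\cdot dB^2 .
\]
By L\'evy's characterisation, $U$ is an Ornstein--Uhlenbeck process. The invariant law of $NU$ is centred Gaussian with covariance $\gamma^2(1-\alpha)^{-1}I$. Under this law, and for each $x$, the components of $\nabla(U\cdot\nn)(x)$ are independent centred Gaussians of variance $\gamma^2/(d(1-\alpha))$.

Put $R=\|\nabla\psi\|=N\|\psi\|=|NU|/\sqrt{2d}$. Averages over $\mathbb T$ are translation invariant, so the ergodic theorem gives, a.s.,
\begin{equation}\label{erg}
\lim_{t\to\infty}\frac1t\int_0^t\av{|\nabla\psi|}ds=\frac{c_d\gamma}{\sqrt{1-\alpha}},\qquad\lim_{t\to\infty}\frac1t\int_0^t(1+R^4)ds\le C,
\end{equation}
where $C$ does not depend on $N$.

{\em Step 3: the error.} Put $\zeta=w-1-\psi$ and $A=\|\nabla\zeta\|$. Then $\av\zeta=0$, so
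\[
\|\zeta\|\le A/N,\qquad\|w-1\|\le(A+R)/N,\qquad\|\nabla w\|\le A+R .
\]
The coefficient of $dB^1$ in the equation for $\zeta$ is $\Xi=\gamma((w-1)\nn-w\ba)$. By \eqref{abound}, $\|\Xi\|\le3\gamma\|w-1\|$.

Almost surely, $\zeta\in L^2_{\rm loc}(H^1)$, its drift is in $L^2_{\rm loc}(H^{-1})$, and its noise coefficients are in $L^2_{\rm loc}(L^2)$. These are the hypotheses of It\^o's formula for the squared norm in a Gelfand triple \cite{KR}. As $\av{\zeta\nabla\zeta}=0$, that formula gives $d\|\zeta\|^2=\mathcal D\,dt+2\av{\zeta\Xi}\cdot dB^1$, where
\[
\mathcal D=-(1-\alpha)A^2+2\kappa\av{\zeta|\nabla w|}-2\kappa\av{|\nabla w|}\av{w\zeta}-2\gamma^2\av{\zeta w(\nn-\ba)\cdot\ba}+\|\Xi\|^2 .
\]
We have $\av{w\zeta}=\|\zeta\|^2+\av{\psi\zeta}\ge-\frac14\|\psi\|^2$. By \eqref{abound}, $|\av{\zeta w(\nn-\ba)\cdot\ba}|\le4\|\zeta\|\|w-1\|$. Hence, for $N\ge N_0$,
\begin{align*}
\mathcal D&\le-(1-\alpha)A^2+\frac{2\kappa}NA(A+R)+\frac\kappa{2N^2}(A+R)R^2+\frac{17\gamma^2}{N^2}(A+R)^2\\
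&\le-\frac{1-\alpha}2A^2+\frac C{N^2}(1+R^4).
\end{align*}
The logarithm is concave, and $A^2/(1+\|\zeta\|^2)\ge\frac12(A\wedge1)^2$. Therefore
\[
d\log(1+\|\zeta\|^2)\le\Big[-\frac{1-\alpha}4(A\wedge1)^2+\frac C{N^2}(1+R^4)\Big]dt+\frac{2\av{\zeta\Xi}}{1+\|\zeta\|^2}\cdot dB^1 .
\]
The square of the last integrand is at most $C(1+R^2)$. By \eqref{erg}, the local martingale has quadratic variation $O(t)$, so it is $o(t)$ a.s. Since $\log(1+\|\zeta\|^2)\ge0$, we conclude that
\begin{equation}\label{err}
\limsup_{t\to\infty}\frac1t\int_0^t(A\wedge1)^2ds\le\frac C{N^2}\qquad\text{a.s.}
\end{equation}

{\em Step 4: conclusion.} We have
\[
\av{|\nabla w|}\ge\av{|\nabla\psi|}-A\wedge R\ge\av{|\nabla\psi|}-(A\wedge1)(1+R),\qquad|\ba|^2\le|\ba|\le A\wedge1+R/N .
\]
Insert these bounds in \eqref{logM}, whose martingale part is $o(t)$ because $|\ba|\le1$. The proposition follows from \eqref{erg}, \eqref{err} and the Cauchy--Schwarz inequality.
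\end{pf}

\subsection{Proof of Theorem \ref{sharp}}

\begin{pf}
Here $X$ is a Brownian motion. The inequality $\rho^{-1}(x+h)\le C\rho^{-1}(x)(1+|h|)^q$ shows that $\nu P_s\le C(1+s)^{q/2}\nu$. So, for every $\delta$, the measure $m$ is comparable to $\nu$ and to each translate of $\nu$. In particular, the notion of solution does not depend on $\delta$. Translating a solution of \eqref{ex} by a period gives another solution. By uniqueness, periodic initial values give periodic solutions.

Choose $N\ge N_0$ with $c_d\mu_*-\mu-C/N>0$. Let $v$ solve \eqref{ex} with $\iota=1$ and $v(0)=0$. The zero function solves the equation with the same $g$ and the smaller generator $-\mu y$. So \eqref{compu} gives $v\ge0$, and then $\av{v(1)}>0$ by \eqref{mass}.

Let $\tilde v$ solve \eqref{ex} on $[1,\infty)$ with $\iota=0$ and $\tilde v(1)=v(1)$. By \eqref{compu}, $0\le\tilde v\le v$. Proposition \ref{growth} applied to $\tilde v$ gives
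\[
\liminf_{t\to\infty}\frac1t\log\av{v(t)}>0\qquad\text{a.s.}
\]

Suppose now that $V$ is a stationary solution for some $p>1$. We do not assume that it is periodic. It remains a stationary solution when $p$ is decreased. So we may assume that $p\le2$ and
\[
p\big(\mu-\tfrac12(p-1)\gamma^2\big)>\delta .
\]
Apply \eqref{compu} to the zero solution and to $V$, using the constants $\kappa=0$ and $\Lambda=-\mu$ of the generator $-\mu y$. By stationarity, $\|(-V)_+\|_p$ is at most a constant smaller than one times itself. Hence $V\ge0$.

One more application of \eqref{compu} gives $V\circ\theta_t\ge v(t)$ for all $t\ge0$. So the integral of $V(\theta_t\omega)$ over $[0,2\pi/N]^d$ tends to infinity a.s. But this integral is a finite random variable whose law does not depend on $t$. This is a contradiction.
\end{pf}

\end{document}
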